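\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\cmmse}{\operatorname{cmmse}}
\newcommand{\lmmse}{\operatorname{lmmse}}
\newcommand{\En}{\mathcal{E}}

\begin{document}
\title{Mutual Information and the Range of the Lookahead Error in the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a stationary signal in white Gaussian noise, the mutual information rate, as a function of the signal-to-noise ratio (SNR), fixes the filtering and smoothing errors. Venkat, Weissman, Carmon and Shamai showed by an example that it need not fix the error with negative lookahead, and gave numerical evidence for positive lookahead. We find the range of the minimum mean squared error over all inputs with a given rate function, for every rate function, every SNR and every finite nonzero lookahead. For positive lookahead, the range is an interval whose endpoints are the smoothing and filtering errors. For negative lookahead, its endpoints are the filtering error and twice the slope of the rate function at the origin. The interval is nondegenerate unless the rate function vanishes, and each compact part of its interior is covered by inputs with a common spectrum and a common marginal distribution.

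We also show that, at a given SNR, the error curves of a process and of its time reversal can approximate any two continuous, nonnegative, nonincreasing curves that meet at lookaheads $0$ and $\pm\infty$. Finally, we give one ergodic process whose two curves are strictly ordered at every finite nonzero lookahead and every SNR.
\end{abstract}

\section{Introduction}

Much of what is known about estimation in Gaussian noise can be expressed through mutual information. It is therefore of interest to know exactly which estimation errors mutual information controls, and how tightly.

In \cite{duncan}, Duncan expressed the mutual information across the continuous-time Gaussian channel through the causal squared error. In \cite{gsv}, Guo, Shamai and Verd\'u expressed its derivative in the SNR through the non-causal error. Mayer-Wolf and Zakai showed in \cite{mwz} that the causal error does not depend on the order in which the output is revealed. The link between causal and non-causal errors was extended to mismatched estimation in \cite{weissman}, and recently to Poisson-sampled discrete channels in \cite{gorle}. In these relations the estimator sees either none of the future or all of it.

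Throughout, an \emph{input} is a real, jointly measurable, strictly stationary process $X=\{X_t,\,t\in\R\}$ with $\E X_0^2<\infty$. At SNR $\gamma>0$ its output is
\begin{equation}
dY_t=\sqrt{\gamma}\,X_t\,dt+dW_t,
\end{equation}
where $W$ is a two-sided standard Brownian motion independent of $X$. We write $Y_a^b$, or $Y_a^b(\gamma)$, for the increments of $Y$ on $[a,b]$, and $\Var(\xi|S)$ for the number $\E(\xi-\E[\xi|S])^2$. The \emph{rate function}, in nats, and the error with lookahead $d\in\R$ are
\begin{equation}
I_X(\gamma)=\lim_{T\to\infty}\frac1T I(X_0^T;Y_0^T),\qquad
\lmmse_X(d,\gamma)=\Var(X_0|Y_{-\infty}^d).
\end{equation}
The values at $d=\pm\infty$ are defined as limits. The filtering error $\cmmse_X(\gamma)$ is the case $d=0$, and the smoothing error $\mmse_X(\gamma)$ is the case $d=\infty$. We drop the subscript when no confusion can arise. By \cite{duncan,gsv},
\begin{equation}\label{eq:triangle}
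2I(\gamma)=\gamma\cmmse(\gamma)=\int_0^\gamma\mmse(\beta)\,d\beta .
\end{equation}

In \cite{vwcs}, Venkat et al.\ asked whether $I(\cdot)$ also determines the error at other lookaheads. Their main result \cite[Theorem 11]{vwcs} is that, for each finite $d<0$, two inputs can have the same rate function and different errors.\footnote{Our descriptions of \cite{vwcs}, and its theorem numbers, refer to the arXiv version.} The two inputs are a process built from a Markov chain and its time reversal, compared at high SNR. For $d>0$ they report simulations. They also argue against an identity
\begin{equation}\label{eq:conj}
\frac{2I(\gamma)}{\gamma}=\E[\lmmse(d,\Gamma_d)],
\end{equation}
in which the law of the random SNR $\Gamma_d$ depends only on $d$, $\gamma$ and features such as the spectrum.

An example of this kind leaves open whether some rate functions do determine the error, and whether the others confine it to a narrow range. Our main result, Theorem~\ref{thm:main}, settles both questions. For $d>0$, the elementary bounds
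\[
\mmse(\gamma)\le\lmmse(d,\gamma)\le\cmmse(\gamma)
\]
are the best possible for \emph{every} rate function, at \emph{every} $d$ and $\gamma$. The same holds for the corresponding bounds with $d<0$. Only the zero rate function determines the error at a finite nonzero lookahead.

We take three tools from \cite{vwcs}: the comparison with the time reversal, the use of a random phase to obtain stationarity, and an identity for a channel whose SNR jumps. Our main construction splits an observation into many weak ones, as in the incremental channel of \cite{gsv}, and then rearranges them in time, in the spirit of \cite{mwz}.

The paper proceeds in the following order. Section~\ref{sec:determined} identifies the three values of the error that the rate function determines. Section~\ref{sec:range} finds the range at all other lookaheads. Section~\ref{sec:reversal} describes, up to uniform approximation, the possible pairs of forward and time-reversed error curves. Section~\ref{sec:saw} gives one process that is separated from its reversal at all finite $d\ne0$ and all $\gamma$, which rules out (\ref{eq:conj}). Section~\ref{sec:conclusions} concludes.

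\section{What the Rate Function Determines}\label{sec:determined}

\subsection{Definitions and Properties}

Every input is mean-square continuous, because $\E(X_h-X_0)^2=\int_0^1\E(X_{t+h}-X_t)^2dt$ and translations are continuous in $L^2$. We use two standard properties of the channel. In both, $U$ is a measurable process of locally finite mean energy, not necessarily stationary, and $V(\beta)$ is its output at SNR $\beta$.

First, let $S$ be side information such that $(U,S)$ is independent of the noise on $[0,T]$. The theorems of \cite{duncan} and \cite{gsv}, applied conditionally on $S$, give
\begin{align}
2I(U_0^T;V_0^T(\gamma)|S)&=\gamma\int_0^T\Var(U_t|V_0^t(\gamma),S)\,dt\label{eq:duncan}\\
&=\int_0^\gamma\!\!\int_0^T\Var(U_t|V_0^T(\beta),S)\,dt\,d\beta.\label{eq:gsv}
\end{align}
Second, \emph{SNRs add}: two outputs with independent noises at SNRs $\beta_1$ and $\beta_2$ are equivalent to one output at SNR $\beta_1+\beta_2$. Indeed, a rotation turns the pair into such an output and an independent pure noise. In particular, all errors are nonincreasing in the SNR.

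The next lemma shows that an observation of small received energy has a small effect, uniformly in the side information.

\begin{lemma}[weak observations]\label{lem:weak}
Let $\xi\in L^2$, and let $V$ be the output of $U$ on $[a,b]$ at SNR $\gamma$, with noise independent of $(\xi,S,U)$. Let $\xi^B$ be $\xi$ clipped to $[-B,B]$. Then
\[
\Var(\xi|S)-\Var(\xi|S,V)\le\Big(\|\xi-\xi^B\|_2+B\sqrt{2I(U;V|S)}\Big)^2,
\]
and $2I(U;V|S)\le\gamma\int_a^b\E U_t^2\,dt$.
\end{lemma}
\begin{IEEEproof}
The left side is $\|\Pi\xi\|_2^2$, where $\Pi=\E[\,\cdot\,|S,V]-\E[\,\cdot\,|S]$ is an orthogonal projection. Pinsker's inequality and data processing give $\|\Pi\xi^B\|_2^2\le2B^2I(\xi;V|S)\le2B^2I(U;V|S)$. Now apply the triangle inequality. The last claim follows from (\ref{eq:duncan}).
\end{IEEEproof}

\subsection{Three Values of the Error}

For an input $X$, put $m(\beta)=\mmse(\beta)$ for $\beta>0$, and $m(0)=\lim_{\beta\downarrow0}m(\beta)$. Note that $m(0)$ can be smaller than the variance of $X_0$. For fixed $\gamma$ and $L>0$, define
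\begin{equation}
g_L(\beta)=\frac1L\int_0^L\Var\big(X_t\,\big|\,Y_{-\infty}^0(\gamma),Y_0^L(\beta)\big)\,dt,\qquad 0\le\beta\le\gamma .
\end{equation}
This is the average error on a block when the SNR jumps from $\gamma$ to $\beta$ at its start. The identity of \cite[Theorem 10]{vwcs}, which is (\ref{eq:duncan})--(\ref{eq:gsv}) with $S=Y_{-\infty}^0(\gamma)$, states that
\begin{equation}\label{eq:jump}
\int_0^\gamma g_L(\beta)\,d\beta=\gamma\cmmse(\gamma).
\end{equation}
The following lemma is proved in Appendix~\ref{app:three}.

\begin{lemma}\label{lem:three}
For every input and every $\gamma>0$:
\begin{itemize}
\item[(a)] $\lmmse(\cdot,\gamma)$ is continuous and nonincreasing on $[-\infty,\infty]$. Its values at $-\infty$, $0$ and $\infty$ are
\[
m(0)=2I'(0+),\qquad \cmmse(\gamma)=2I(\gamma)/\gamma,\qquad m(\gamma)=2I'(\gamma-).
\]
\item[(b)] These three values are distinct unless $I\equiv0$.
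\item[(c)] As $L\to\infty$, $g_L(\beta)\to m(\beta)$ at $\beta=0$, at $\beta=\gamma$, and at every continuity point of $m$ in $(0,\gamma)$.
\end{itemize}
\end{lemma}

\subsection{Clocks}

Our processes follow a random time schedule, and we need to know that revealing the schedule does not change the errors. Call a random element $\Theta$ a \emph{clock} for an input $Z$ if $(Z,\Theta)$ is independent of the noise and the following hold.
\begin{itemize}
\item[(C1)] For each $s$ there is $\Theta_s$, generating the same $\sigma$-field as $\Theta$, such that $(Z_{s+\cdot},\Theta_s)$ has the law of $(Z,\Theta)$.
\item[(C2)] $Z$ is a function of $\Theta$ and of a random element $\xi$ independent of $\Theta$. For each $\epsilon>0$ there are a finite-valued function $\Theta'$ of $\Theta$ and a process $Z'$, a function of $(\Theta',\xi)$, with $\limsup_{T\to\infty}\frac1T\int_0^T\E(Z_t-Z'_t)^2dt\le\epsilon$.
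\end{itemize}

\begin{lemma}[a clock may be revealed]\label{lem:clock}
If $\Theta$ is a clock for $Z$ and $Y$ is the output of $Z$, then for all $d\in\R$ and $\gamma>0$,
\[
I_Z(\gamma)=\lim_{T\to\infty}\frac1TI(Z_0^T;Y_0^T|\Theta),\qquad
\lmmse_Z(d,\gamma)=\Var(Z_0|Y_{-\infty}^d,\Theta).
\]
\end{lemma}

The proof is in Appendix~\ref{app:clock}. The basic example is a random phase. Suppose that the law of $U$ is invariant under the shift by $P$. Let $\Delta$ be independent of $U$ and uniform on $[0,P)$, and set $Z_t=U_{t+\Delta}$. Then $Z$ is an input, and it is ergodic if $U$ is ergodic under the shift by $P$.

The phase $\Delta$ is a clock for $Z$. For (C1), take $\Theta_s=(\Delta+s)\bmod P$. For (C2), take $\xi=U$ and round $\Delta$ down to a multiple of $\delta$. The resulting mean squared difference per unit time is at most
\[
\sup_{0\le h\le\delta}\frac1P\int_0^P\E(U_{t+h}-U_t)^2dt,
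\]
which vanishes as $\delta\to0$. Hence, with $V$ the output of $U$,
\begin{equation}\label{eq:phase}
\lmmse_Z(d,\gamma)=\frac1P\int_0^P\Var(U_t|V_{-\infty}^{t+d})\,dt .
\end{equation}

\section{How Much Does $I(\cdot)$ Leave Undetermined?}\label{sec:range}

If $I\equiv0$, all the errors vanish by Lemma~\ref{lem:three}. In every other case, the bounds that follow from monotonicity in $d$ cannot be improved.

\begin{theorem}\label{thm:main}
Let $X$ be any input with $I_X\not\equiv0$. Let $\gamma>0$, and let $d\neq0$ be finite. Then
\[
\mathcal R=\{\lmmse_Z(d,\gamma):\ Z\text{ is an input with }I_Z(\beta)=I_X(\beta)\text{ for all }\beta>0\}
\]
is an interval of positive length, with closure
\begin{equation}\label{eq:range}
\overline{\mathcal R}=
\begin{cases}
\big[\,2I_X'(\gamma-),\ 2I_X(\gamma)/\gamma\,\big]=[\mmse_X(\gamma),\cmmse_X(\gamma)]&\text{if }d>0,\\[2pt]
\big[\,2I_X(\gamma)/\gamma,\ 2I_X'(0+)\,\big]=[\cmmse_X(\gamma),\mmse_X(0+)]&\text{if }d<0.
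\end{cases}
\end{equation}
Moreover, each compact subset of the interior of $\mathcal R$ is covered by the errors of a family of inputs that have the rate function and the variance of $X$, a common spectrum, and a common one-dimensional marginal. These inputs are ergodic if $X$ is ergodic, and finite-valued if $X$ is finite-valued.
\end{theorem}

\subsection{Construction of the Input Processes}

We cut $X$ into long blocks and send each block $n$ times, in short bursts that each carry a fraction $1/n$ of its energy. The spacing of the bursts has no effect on the information rate, but it decides how many bursts fall within the lookahead.

Subtracting a constant, assume $\E X_0=0$. Fix an integer $n\ge2$ and a block length $L\in[n,n+1]$. If $X$ is ergodic, choose $L$ so that $X$ is ergodic under the shift by $P=2^nL$. This is possible because the time-$t$ map of an ergodic flow is ergodic for all but countably many $t$ \cite{pughshub}. For a parameter $\tau\in[1/n,n]$, put
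\[
w=n^{-2},\qquad \kappa=L/w,\qquad t_k=k\tau/n,\qquad r_k(j)=(-1)^{\lfloor j/2^k\rfloor}.
\]
Define
\begin{equation}\label{eq:U}
U_{jL+t_k+s}=r_k(j)\sqrt{\kappa/n}\;X_{jL+\kappa s},\qquad j\in\mathbb Z,\quad 0\le k<n,\quad 0\le s<w,
\end{equation}
and $U_t=0$ at all other times. We call (\ref{eq:U}) burst $k$ of frame $j$. The bursts are disjoint, since $t_k+w\le t_{k+1}$ and $t_n=\tau\le L$. The law of $U$ is invariant under the shift by $P$. Let $Z^{n,\tau}_t=U_{t+\Delta}$, with $\Delta$ an independent uniform phase on $[0,P)$.

\begin{lemma}\label{lem:construction}
The inputs $Z^{n,\tau}$ have the following properties.
\begin{itemize}
\item[(a)] Their rate function is $I_X$.
\item[(b)] Their variance is that of $X$. Their spectrum and marginal do not depend on $\tau$.
\item[(c)] For fixed $n$, $d$ and $\gamma$, $\lmmse_{Z^{n,\tau}}(d,\gamma)$ is continuous in $\tau$.
\item[(d)] Write $[u]=\min(1,\max(0,u))$, and let $m$ be the function associated with $X$. For all $\tau>0$, $d\in\R$ and $\gamma>0$,
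\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\lmmse_{Z^{n,\tau}}(d,\gamma)=\Lambda(d/\tau),\qquad
\Lambda(x)=\int_0^1m\big(\gamma[u+x]\big)\,du .
\end{equation}
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Let $V$ be the output of $U$. During burst $k$ of frame $j$, change time to $\sigma=\kappa s$ and multiply the output by $r_k(j)\sqrt\kappa$. By Brownian scaling, the result satisfies
\[
d\tilde V_\sigma=\sqrt{\gamma/n}\,X_{jL+\sigma}\,d\sigma+d\tilde W_\sigma,\qquad0\le\sigma<L,
\]
with independent standard Brownian motions $\tilde W$ for different bursts. Since SNRs add, $i$ complete bursts of frame $j$ are equivalent to $Y_{jL}^{(j+1)L}(i\gamma/n)$, where $Y$ denotes the output of $X$. The output between bursts is independent noise and may be discarded.

(a) The information carried by $J$ consecutive frames is thus $I(X_0^{JL};Y_0^{JL}(\gamma))$. Given $\Delta$, a window of length $T$ contains at least $T/L-2$ whole frames and meets at most $T/L+2$ frames. The conditional information rate is therefore $I_X(\gamma)$, and Lemma~\ref{lem:clock} removes the conditioning.

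(b) With probability $1-n/\kappa$, time $\Delta$ lies in no burst and $Z^{n,\tau}_0=0$. Otherwise $Z^{n,\tau}_0$ is distributed as $\sqrt{\kappa/n}\,X_0$ times an independent fair sign. This gives the marginal and the variance.

Write $U_t=\sum_kU^{(k)}_{t-t_k}$, where $U^{(k)}$ consists of the $k$th bursts moved to the starts of their frames. The processes $U^{(k)}$ do not depend on $\tau$. We have
\[
\E Z^{n,\tau}_0Z^{n,\tau}_h=\sum_{k,l}\frac1P\int_0^P\E\big[U^{(k)}_{t-t_k}U^{(l)}_{t+h-t_l}\big]\,dt,
\]
and each integrand has period $P$. If $k\ne l$, adding $2^{\max(k,l)}$ to the frame index flips exactly one of $r_k$ and $r_l$. By the stationarity of $X$, the integrand then changes sign under $t\mapsto t+2^{\max(k,l)}L$, so its integral is zero. If $k=l$, a change of variable removes $t_k$. The autocorrelation is thus independent of $\tau$.

(c) The signs are known given $\Delta$, so all frames contribute equally to (\ref{eq:phase}). Hence
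\begin{equation}\label{eq:sum}
\lmmse_{Z^{n,\tau}}(d,\gamma)=\frac1n\sum_{k=0}^{n-1}\frac1L\int_0^L
\Var\big(X_\sigma\,\big|\,V_{-\infty}^{t_k+\sigma/\kappa+d}\big)\,d\sigma .
\end{equation}
Delete the silent periods and concatenate the outputs of the bursts. The joint law of $X$ and this stream does not depend on $\tau$. Observing $V$ up to time $t$ amounts to observing the stream up to position $Q_\tau(t)$, the signed measure of the burst times between $0$ and $t$. The function $Q_\tau(t)$ is jointly continuous in $(\tau,t)$. By Lemma~\ref{lem:weak}, the error in estimating $X_\sigma$ is continuous in the position. Bounded convergence in (\ref{eq:sum}) proves (c).

(d) Let $e_n(t)=\frac1L\int_0^L\Var(X_\sigma|V_{-\infty}^t)\,d\sigma$, a nonincreasing function of $t$. At time $t_i$ we have seen all earlier frames and $i$ bursts of frame $0$. Therefore
\begin{equation}\label{eq:grid}
e_n(t_i)=g_L(i\gamma/n),\qquad i=0,\dots,n .
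\end{equation}
For any $t$, the observation $V_{-\infty}^t$ is at most as informative as $Y_{-\infty}^\infty(\gamma)$. It is at least as informative as $Y_{-\infty}^{-JL}(\gamma)$ for some integer $J$. By Lemma~\ref{lem:three}(a),
\begin{equation}\label{eq:ebounds}
m(\gamma)\le e_n(t)\le m(0).
\end{equation}

We claim that $e_n(u\tau)\to m(\gamma[u])$ for all but countably many $u\in\R$. There are three cases, each using (\ref{eq:grid}), (\ref{eq:ebounds}) and Lemma~\ref{lem:three}(c).
\begin{itemize}
\item If $u\le0$, then $g_L(0)\le e_n(u\tau)\le m(0)$.
\item If $u\ge1$, then $m(\gamma)\le e_n(u\tau)\le g_L(\gamma)$.
\item If $0<u<1$ and $m$ is continuous at $\gamma u$, take continuity points $0<\beta'<\gamma u<\beta''<\gamma$. For large $n$ we have $g_L(\beta'')\le e_n(u\tau)\le g_L(\beta')$. Let $n\to\infty$, and then $\beta',\beta''\to\gamma u$.
\end{itemize}

Finally, since $t_k\le t_k+\sigma/\kappa\le t_{k+1}$, both (\ref{eq:sum}) and $\int_0^1e_n(u\tau+d)\,du$ lie between
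\[
\frac1n\sum_{k=0}^{n-1}e_n(t_{k+1}+d)\qquad\text{and}\qquad\frac1n\sum_{k=0}^{n-1}e_n(t_k+d).
\]
These sums differ by at most $m(0)/n$. The claim and bounded convergence give (\ref{eq:limit}).
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main} and Discussion}

\begin{IEEEproof}
Lemma~\ref{lem:three}(a), applied to $Z$, shows that $\mathcal R$ lies in the interval in (\ref{eq:range}). This interval has positive length by Lemma~\ref{lem:three}(b).

From (\ref{eq:limit}) and (\ref{eq:triangle}),
\[
\Lambda(1)=m(\gamma),\qquad\Lambda(-1)=m(0),\qquad|\Lambda(x)-\cmmse_X(\gamma)|\le|x|\,m(0).
\]
Thus $\Lambda(d/\tau)$ equals one endpoint of the interval at $\tau_0=|d|$, and tends to the other as $\tau\to\infty$. Let $K$ be a compact subset of the interior. Choose $\tau_1>\tau_0$ so that $K$ lies strictly between $\Lambda(d/\tau_0)$ and $\Lambda(d/\tau_1)$. By Lemma~\ref{lem:construction}(d), we can fix $n$ so that $[\tau_0,\tau_1]\subset[1/n,n]$ and $K$ lies between the errors of $Z^{n,\tau_0}$ and $Z^{n,\tau_1}$.

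By Lemma~\ref{lem:construction}(c), the errors of $\{Z^{n,\tau}:\tau_0\le\tau\le\tau_1\}$ cover $K$. Parts (a) and (b) give the rate function, variance, spectrum and marginal. Ergodicity follows from the choice of $L$, and finiteness of the alphabet from (\ref{eq:U}).
\end{IEEEproof}

\textit{Remark:} The processes $Z^{n,\tau}$ do not depend on $d$ or $\gamma$. For example, with $\tau$ fixed and $n\to\infty$, their errors tend to the smoothing error at every $d\ge\tau$ and every SNR.

\textit{Remark:} Two features of the construction cannot be avoided in general. The first is its large amplitude. If $|Z_t|\le B$, then Lemma~\ref{lem:weak} and (\ref{eq:duncan}) give
\[
|\lmmse_Z(d,\gamma)-\cmmse_Z(\gamma)|\le2B^2I_Z(\gamma)\,|d|.
\]
The second is that the common spectrum need not be that of $X$. Let $X$ be an Ornstein--Uhlenbeck process and $d>0$. Its optimal estimator is linear, so every input with its spectrum has error at most $\lmmse_X(d,\gamma)$. This is strictly below $\cmmse_X(\gamma)$ by \cite[Lemma 4]{vwcs}.

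\section{Does the Forward Error Constrain the Time-Reversed Error?}\label{sec:reversal}

Let $X^{(R)}_t=X_{-t}$. The inputs $X$ and $X^{(R)}$ have the same spectrum, the same marginal, and the same $I(X_0^T;Y_0^T)$ for every $T$ and $\gamma$. By Lemma~\ref{lem:three}(a), their error curves are continuous, nonincreasing, and equal at $-\infty$, $0$ and $\infty$. Up to uniform approximation, there is no other constraint at a given SNR.

\begin{theorem}\label{thm:curves}
Let $\gamma,\epsilon>0$. Let $f_1,f_2:[-\infty,\infty]\to[0,\infty)$ be continuous nonincreasing functions that agree at $-\infty$, $0$ and $\infty$. There is an ergodic finite-valued input $X$, with $\E X_0^2=f_1(-\infty)$, such that for all $d$,
\[
|\lmmse_X(d,\gamma)-f_1(d)|\le\epsilon,\qquad|\lmmse_{X^{(R)}}(d,\gamma)-f_2(d)|\le\epsilon .
\]
\end{theorem}

In particular, for any finite $d\ne0$ and any $\gamma$, an input of unit power can have error at least $1-\epsilon$ while its reversal has error at most $\epsilon$.

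We use the threshold behavior of orthogonal signals. It is classical for the error probability \cite{gallager}. For the squared error it is a case of the all-or-nothing phenomenon \cite{nwz}, and Appendix~\ref{app:ppm} recalls a proof.

\begin{lemma}[orthogonal signals]\label{lem:ppm}
Let $\mathbf e$ be uniform on the standard basis of $\R^M$, and let $\mathbf N$ be an independent standard Gaussian vector. Put $\mu(M,s)=\E\|\mathbf e-\E[\mathbf e|\sqrt s\,\mathbf e+\mathbf N]\|^2$. If $M\to\infty$ and $s/(2\ln M)\to\rho$, then $\mu(M,s)\to1$ for $\rho<1$ and $\mu(M,s)\to0$ for $\rho>1$.
\end{lemma}

\subsection{Construction of the Input Process}

Let $v=f_1(-\infty)$. We may assume $v>0$, since otherwise $X=0$ works. Fix an integer $N$ and $\eta\in(0,1/2)$ with $2v/N+2\eta v<\epsilon$. For $i=1,\dots,N$, choose a level $y_i\in((i-1)v/N,\,iv/N)$ different from $f_1(0)$ and $f_1(\infty)$. Put
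\[
a_i=\inf\{d\in\R:f_1(d)\le y_i\},\qquad b_i=\inf\{d\in\R:f_2(d)\le y_i\},
\]
with $\inf\emptyset=\infty$. For real $d$, we have $f_1(d)>y_i$ exactly when $d<a_i$. Hence
\begin{equation}\label{eq:stairs}
\Big|f_1(d)-\frac vN\#\{i:d<a_i\}\Big|\le\frac vN .
\end{equation}
The finite $a_i$ are distinct, since $f_1(a_i)=y_i$. The same statements hold for $f_2$ and the $b_i$. Because $f_1$ and $f_2$ agree at $-\infty$, $0$ and $\infty$, each $i$ falls under exactly one row of the following table, which assigns it three centers and a threshold $\theta_i$.
\[
\begin{array}{c|c|c}
\text{case}&\text{centers}&\theta_i\\\hline
0<a_i,b_i<\infty&-b_i,\ 0,\ a_i&1-\eta/2\\
-\infty<a_i,b_i<0&a_i,\ 0,\ -b_i&\eta/2\\
a_i=b_i=\infty&-1,\ 0,\ 1&2
\end{array}
\]
Choose $w\in(0,1)$ smaller than all $|a_i|$ and $|b_i|$, and smaller than half the distance between any two finite $a_i$, or any two finite $b_i$.

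Let $\En$ be large, and put $M_i=\lceil\exp(\theta_i\gamma\En/2)\rceil$. A \emph{packet of type $i$} carries a message $J$, uniform on $\{1,\dots,M_i\}$. It consists of three bursts of width $w$ at the centers in the table, with energies $\eta\En$, $(1-2\eta)\En$ and $\eta\En$ in that order. Each burst is divided into $M_i$ equal slots, and equals a positive constant on slot $J$ and zero on the others.

Place packets with independent messages at the multiples of $\En/v$, cycling through the $N$ types. For large $\En$ they do not overlap. Let $X$ be this process with a uniform phase over its period $P=N\En/v$. It is ergodic and finite-valued, and $\E X_0^2=v$.

\subsection{Proof of Theorem \ref{thm:curves}}

\begin{IEEEproof}
By (\ref{eq:phase}), $\lmmse_X(d,\gamma)=\frac vN\sum_ic_i(d)$, where $\En c_i(d)$ is the error integrated over a packet of type $i$. Clearly $0\le c_i(d)\le1$, and the two outer bursts contribute at most $2\eta$ to $c_i(d)$.

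Only the output during a packet depends on its message. Suppose that we observe some of its bursts in full, with total energy $q\En$. Matched filtering reduces this observation to that of Lemma~\ref{lem:ppm} with $s=q\gamma\En$. The error integrated over the middle burst is then $(1-2\eta)\En\,\mu(M_i,q\gamma\En)$. Moreover, $q\gamma\En/(2\ln M_i)\to q/\theta_i$ as $\En\to\infty$.

Let $t$ lie in the middle burst, so that $|t|\le w/2$.
\begin{itemize}
\item Suppose $d\le a_i-w$. The output up to time $t+d$ involves at most the first two bursts in the first case, no burst in the second, and at most all three in the third. These correspond to $q=1-\eta$, $0$ and $1$, each less than $\theta_i$. Hence $c_i(d)\ge1-2\eta-o(1)$.
\item Suppose $d\ge a_i+w$. The output up to time $t+d$ includes all three bursts in the first case, and the first burst in the second. These correspond to $q=1$ and $\eta$, each greater than $\theta_i$. Hence $c_i(d)\le2\eta+o(1)$.
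\end{itemize}
The $o(1)$ terms vanish as $\En\to\infty$ and do not depend on $d$. For each $d$, at most one $i$ has $|d-a_i|<w$. Together with (\ref{eq:stairs}), this gives
\[
\sup_d|\lmmse_X(d,\gamma)-f_1(d)|\le2v/N+2\eta v+o(1).
\]
Time reversal negates the centers, which exchanges $a_i$ and $b_i$ in the table. It also relabels the slots and reverses the order of the packets, neither of which affects the argument. The same bound therefore holds for $X^{(R)}$ and $f_2$. Taking $\En$ large completes the proof.
\end{IEEEproof}

\section{One Process for All Lookaheads and SNRs}\label{sec:saw}

The input in Theorem~\ref{thm:curves} is designed for a given SNR. If only a strict separation is wanted, a single input suffices.

\begin{theorem}\label{thm:saw}
There is an ergodic input $X$ such that, for every $\gamma>0$,
\begin{align*}
\lmmse_X(d,\gamma)&<\lmmse_{X^{(R)}}(d,\gamma)\qquad\text{for all }0<d<\infty,\\
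\lmmse_X(d,\gamma)&>\lmmse_{X^{(R)}}(d,\gamma)\qquad\text{for all }-\infty<d<0 .
\end{align*}
\end{theorem}

\subsection{Construction of a Sawtooth Process}

The process is a sawtooth with independent Gaussian heights. We need teeth of unbounded width whose positions are given by a clock. For this we use the standard random model of the square-free integers (cf.\ \cite{cs}).

For each prime $p$, let $\omega_p$ be an independent uniform residue modulo $p^2$. Put
\[
\mathcal K=\{j\in\mathbb Z:\ j\not\equiv\omega_p \pmod{p^2}\text{ for all }p\}.
\]
Shifting $\mathcal K$ corresponds to adding $1$ to every $\omega_p$. By the Chinese remainder theorem, this is an ergodic rotation of $\prod_p\mathbb Z/p^2\mathbb Z$. Since $\Pr(0\in\mathcal K)=\prod_p(1-p^{-2})>0$, the set $\mathcal K$ is almost surely unbounded in both directions. It misses $\{1,\dots,r\}$ with positive probability for every $r$, as one sees by prescribing $\omega_p$ for $r$ primes.

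Let $G_j$, $j\in\mathbb Z$, be independent standard Gaussians, independent of $\omega$. For consecutive elements $j<j'$ of $\mathcal K$, define
\[
U_t=\sqrt3\,G_j\,\frac{j'-t}{j'-j},\qquad j\le t<j'.
\]
Let $X_t=U_{t+\Delta}$, with $\Delta$ an independent uniform phase on $[0,1)$. The product of an ergodic rotation and an i.i.d.\ sequence is ergodic, so $X$ is an ergodic input.

We check that $\Theta=(\omega,\Delta)$ is a clock for $X$. For (C1), write $\Delta+s=k+\Delta_s$ with $k\in\mathbb Z$ and $\Delta_s\in[0,1)$, and take $\Theta_s=(\omega-k,\Delta_s)$. For (C2), take $\xi=(G_j)$, and build $U'$ from the first $r$ primes only. The corresponding sets decrease to $\mathcal K$, so $\Pr(U'_t\ne U_t)\to0$ as $r\to\infty$, uniformly in $t$. Both processes have fourth moments at most $27$, so $\sup_t\E(U_t-U'_t)^2\to0$. It remains to round $\Delta$, as in Section~\ref{sec:determined}. The same argument shows that $\Theta$ is a clock for $X^{(R)}$.

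\subsection{Proof of Theorem \ref{thm:saw} and Discussion}

\begin{IEEEproof}
Let $w$ be the width of the tooth of $X$ that covers time $0$. It has unbounded support. Given $w$, the relative position $t$ of time $0$ within this tooth is uniform on $[0,1)$, by stationarity.

Let $F(t)=1-(1-t)^3$ on $[0,1]$, extended by $0$ on the left and $1$ on the right. Put $\psi_w(u)=1/(1+\gamma wu)$. Given $\Theta$, the tooth is a standard Gaussian times a known pulse of energy $w$. If a fraction $u$ of this energy has been observed, the posterior variance of the Gaussian is $\psi_w(u)$. The observed fraction is $F(t+d/w)$ for $X$, and $1-F(t-d/w)$ for $X^{(R)}$. The squared pulse at time $0$ is $F'(t)$. By Lemma~\ref{lem:clock},
\begin{equation}\label{eq:saw}
\lmmse_X(d,\gamma)=\E\,\psi_w(A_{d/w}),\qquad\lmmse_{X^{(R)}}(d,\gamma)=\E\,\psi_w(B_{d/w}),
\end{equation}
where $A_x=F(\zeta+x)$, $B_x=1-F(\zeta-x)$, and $\zeta$ has distribution function $F$ and is independent of $w$.

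We claim that, for $0<x<1$ and every strictly convex $\psi\in C^1[0,1]$,
\begin{equation}\label{eq:convex}
\E\,\psi(A_x)<\E\,\psi(B_x).
\end{equation}
If $\zeta'$ is an independent copy of $\zeta$, then $\E A_x=\Pr(\zeta'\le\zeta+x)=\Pr(\zeta'\ge\zeta-x)=\E B_x$. For $u$ uniform on $[0,1]$, the variables $A_x$ and $B_x$ are distributed as
\[
\alpha(u)=1-\big((1-u)^{1/3}-x\big)_+^3\qquad\text{and}\qquad\beta(u)=\min\big\{1,(u^{1/3}+x)^3\big\}.
\]
We have $0\le\alpha'<1$. Also $\beta'>1$ on $(0,(1-x)^3)$, and $\beta=1\ge\alpha$ beyond this interval. So $\beta-\alpha$ is first strictly increasing and then nonnegative, and its integral is zero. Hence there is $u_0$ with $\beta\le\alpha$ on $[0,u_0]$ and $\beta\ge\alpha$ on $[u_0,1]$. By strict convexity,
\[
\int_0^1\big(\psi(\beta)-\psi(\alpha)\big)du>\int_0^1\psi'(\alpha)(\beta-\alpha)\,du
=\int_0^1\big(\psi'(\alpha)-\psi'(\alpha(u_0))\big)(\beta-\alpha)\,du\ge0 .
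\]
This proves (\ref{eq:convex}). For $x\ge1$ we have $A_x=B_x=1$.

For $d>0$, apply (\ref{eq:convex}) to $\psi_w$ in (\ref{eq:saw}), and use $\Pr(w>d)>0$. For $d<0$, note that $A_{-x}=1-B_x$ and $B_{-x}=1-A_x$, and apply (\ref{eq:convex}) to $u\mapsto\psi_w(1-u)$ in the same way.
\end{IEEEproof}

Because the inequality has the same direction at all SNRs, it survives averaging over the SNR.

\begin{corollary}
Fix $\gamma>0$ and a finite $d\ne0$. Suppose that each input is assigned a law for $\Gamma_d$ on $[0,\infty)$, and that this assignment is invariant under time reversal. Then (\ref{eq:conj}) fails for some ergodic input. This covers every assignment based on the spectrum, the marginal and the rate function.
\end{corollary}
\begin{IEEEproof}
For $X$ and $X^{(R)}$ in Theorem~\ref{thm:saw}, the left sides of (\ref{eq:conj}) are equal. The right sides differ unless $\Gamma_d=0$ almost surely. In that case the right side is the variance of $X_0$, which is $1$, while the left side is less than $1$ by (\ref{eq:saw}) at $d=0$.
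\end{IEEEproof}

\section{Conclusions}\label{sec:conclusions}

The rate function determines the estimation error at lookaheads $-\infty$, $0$ and $\infty$. At any other single lookahead, every value strictly between the two neighboring determined values is taken by some input with that rate function. At a fixed SNR, the forward and time-reversed error curves are, up to uniform approximation, tied together only at these three lookaheads. A single ergodic process separates them at every other lookahead and every SNR.

We have not determined when the endpoints in Theorem~\ref{thm:main} are attained. The range of the error when both the rate function and a particular spectrum are prescribed also remains open.

\appendices

\section{}\label{app:three}
Here we prove Lemma~\ref{lem:three}. For $\beta>0$ let
\[
m_L(\beta)=\frac1L\int_0^L\Var\big(X_0\,\big|\,Y_{-t}^{L-t}(\beta)\big)\,dt\ \ge\ m(\beta).
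\]
By martingale convergence, $m_L(\beta)\to m(\beta)$ as $L\to\infty$, and $\Var(X_0|Y_{-t}^0(\gamma))\to\cmmse(\gamma)$ as $t\to\infty$. With (\ref{eq:duncan})--(\ref{eq:gsv}), this gives (\ref{eq:triangle}).

\emph{Part (a), except for the value at $-\infty$.} Monotonicity in $d$ is clear, and continuity follows from Lemma~\ref{lem:weak}. Since SNRs add, the same lemma shows that $\Var(X_0|Y_{-T}^T(\beta))$ is continuous in $\beta$. Its infimum over $T$ is $m(\beta)$. Thus $m$ is upper semicontinuous and nonincreasing on $(0,\infty)$, hence left-continuous. Now (\ref{eq:triangle}) gives $m(\gamma)=2I'(\gamma-)$ and $m(0)=2I'(0+)$.

For finite $d<0$ and $\beta\downarrow0$, Lemma~\ref{lem:weak} gives
\[
\lmmse(d,\gamma)\le\lmmse(d,\beta)=\cmmse(\beta)+o(1).
\]
Since $\cmmse(\beta)\to m(0)$ by (\ref{eq:triangle}), we obtain $\lmmse(d,\gamma)\le m(0)$.

\emph{Part (c), and the value at $-\infty$.} We have $g_L\le m_L$. By (\ref{eq:jump}) and (\ref{eq:triangle}), $g_L$ and $m$ have the same integral on $[0,\gamma]$. Therefore
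\[
\int_0^\gamma|g_L-m|=2\int_0^\gamma(g_L-m)_+\le2\int_0^\gamma(m_L-m)\longrightarrow0 .
\]
The functions $g_L$ are nonincreasing, so they converge to $m$ at its continuity points in $(0,\gamma)$. At $\beta=\gamma$, use $m(\gamma)\le g_L(\gamma)\le m_L(\gamma)$. At $\beta=0$,
\[
g_L(0)=\frac1L\int_0^L\lmmse(-t,\gamma)\,dt\longrightarrow\lmmse(-\infty,\gamma)\le m(0).
\]
On the other hand, $g_L(0)\ge g_L(\beta)\to m(\beta)$ at continuity points $\beta$ arbitrarily close to $0$. Hence $\lim_Lg_L(0)=\lmmse(-\infty,\gamma)=m(0)$.

\emph{Part (b).} Suppose $m(\gamma)<m(0)$. The function $m$ is nonincreasing on $[0,\gamma]$ and continuous at both ends of this interval. Its average $\cmmse(\gamma)$ therefore lies strictly between $m(\gamma)$ and $m(0)$.

Suppose instead that $m(\gamma)=m(0)$. Then $\lmmse(\cdot,\gamma)$ is constant, so $\hat X_t=\E[X_t|Y_{-\infty}^0]$ equals $\E[X_t|Y_{-\infty}^\infty]$ for every $t$. For $h>0$, the variable $\xi=\int_0^h(X_t-\hat X_t)\,dt$ is thus orthogonal to every square-integrable function of the output. In particular it is orthogonal to
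\[
Y_h-Y_0-\sqrt\gamma\int_0^h\hat X_t\,dt=\sqrt\gamma\,\xi+W_h-W_0 .
\]
But $\xi$ is a function of $X$ and $Y_{-\infty}^0$, so it is independent of $W_h-W_0$. Hence $\xi=0$. Dividing by $h$ and using mean-square continuity gives $X_0=\hat X_0$. Thus $m(0)=\cmmse(\gamma)=0$, and $I\equiv0$.

\section{}\label{app:clock}
Here we prove Lemma~\ref{lem:clock}. Let $\Theta'$ and $Z'$ be as in (C2), and let $Y'$ be the output of $Z'$. With all outputs restricted to $[0,T]$,
\begin{align*}
I(\Theta;Y)&\le H(\Theta')+I(\Theta;Y|\Theta')\\
&\le H(\Theta')+\E\,D\big(P_{Y|\Theta}\,\|\,P_{Y'|\Theta'}\big)\\
&\le H(\Theta')+\frac\gamma2\int_0^T\E(Z_t-Z'_t)^2dt .
\end{align*}
The second step is the variational upper bound on mutual information. The third uses convexity of relative entropy, to condition on $\xi$, and the Cameron--Martin formula. Since $\epsilon$ in (C2) is arbitrary,
\[
I(Z_0^T;Y_0^T)-I(Z_0^T;Y_0^T|\Theta)=I(\Theta;Y_0^T)=o(T).
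\]
This is the first claim.

By (\ref{eq:duncan}), (C1) and martingale convergence, the conditional information rate is $\frac\gamma2\Var(Z_0|Y_{-\infty}^0,\Theta)$. Therefore $\Var(Z_0|Y_{-\infty}^0,\Theta)=\cmmse_Z(\gamma)$. Apply (\ref{eq:duncan}) with $S_1=Y_{-\infty}^0$ and with $S_2=(Y_{-\infty}^0,\Theta)$, using (C1) again. This gives
\[
I(\Theta;Y_0^T|Y_{-\infty}^0)=I(Z_0^T;Y_0^T|S_1)-I(Z_0^T;Y_0^T|S_2)=0 .
\]
So $Y_0^T$ has the same conditional law given $S_1$ and given $S_2$. For $\phi\in L^2[0,T]$ and $k=1,2$,
\[
\E\big[e^{i\int\phi\,dY}\big|S_k\big]=e^{-\|\phi\|_2^2/2}\;\E\big[e^{i\sqrt\gamma\int\phi_tZ_t\,dt}\big|S_k\big].
\]
Let $\phi$ range over a countable dense set. We find that $Z_0^T$, as an element of $L^2[0,T]$, also has the same conditional law given $S_1$ and given $S_2$.

The noise on $[0,T]$ is independent of $(Z,S_2)$. Hence $(Z_0^T,Y_0^T)$ is conditionally independent of $\Theta$ given $Y_{-\infty}^0$. By mean-square continuity, each $Z_t$ with $t\in[0,T]$ is almost surely a function of the element $Z_0^T$ of $L^2[0,T]$. Thus
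\[
\Var(Z_t|Y_{-\infty}^{t+d},\Theta)=\Var(Z_t|Y_{-\infty}^{t+d})\qquad\text{whenever }t,\,t+d\in[0,T].
\]
Take $t=|d|$ and $T>2|d|$, and shift time by (C1) to obtain the second claim.

\section{}\label{app:ppm}
Here we prove Lemma~\ref{lem:ppm}. Let $J$ be the index of $\mathbf e$, let $O=\sqrt s\,\mathbf e+\mathbf N$, and let $\pi=\E[\mathbf e|O]$. Since $\E\|\pi\|^2=\E\pi_J$, we have $\mu(M,s)=1-\E\pi_J$. Put $D=O_J-\max_{j\ne J}O_j$. The maximum of $M-1$ independent standard Gaussians, divided by $\sqrt{2\ln M}$, tends to $1$ in probability. Hence $D/\sqrt{2\ln M}\to\sqrt\rho-1$ in probability.

If $0<\rho<1$, then $\pi_J\le e^{\sqrt sD}\to0$ in probability, so $\mu\to1$. The case $\rho=0$ follows by monotonicity in $s$. If $\rho>1$, estimating $J$ by the largest coordinate of $O$ gives $\mu\le2\Pr(D\le0)\to0$.

\end{document}
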